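# The Best Constant in a Quantitative Lindeberg Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the accuracy of the normal approximation for sums of independent random variables when only the variances are assumed finite. For a standardized sum and any truncation level $M$, we show that the Kolmogorov distance to the normal law is at most $c\,(M+L(M))$, where $L(M)$ is the Lindeberg fraction and $c=0.540936\ldots$. This constant is the best possible. The smallest value previously available was $1.87$. The proof examines a worst-case sum. When the right-hand side is not too large, optimality forces its summands to be bounded, and the remaining cases yield to exponential weighting. The same argument lowers the constant in the Katz–Petrov–Osipov inequality from $1.87$ to $4/3$.

## I. Introduction

Lindeberg's theorem [1] is the standard central limit theorem for independent summands with finite variances. Let $X_1,\dots,X_n$ be independent and centered, with variances $\sigma_j^2$ adding up to $1$, and let $S=\sum_jX_j$. With $\Phi$ the standard normal distribution function, put

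$$\Delta=\sup_x|\mathsf P(S\le x)-\Phi(x)|,\qquad L(M)=\sum_j\mathbb E[X_j^2;\,|X_j|>M].$$

The theorem says that $\Delta\to0$ along any triangular array in which $L(M)\to0$ for every $M>0$. For a finite sum one needs its quantitative form,

$$\Delta\le C\,(M+L(M))\quad\text{for all }M>0,\tag{1}$$

with an absolute constant $C$. This follows from Osipov's inequality [2],

$$\Delta\le C'\sum_j\mathbb E\min(X_j^2,|X_j|^3),\tag{2}$$

which is equivalent to the inequality of Katz [3] and Petrov [4]. Values obtained for $C'$ include $6$ by Feller [5], $4.1$ by Chen and Shao [6], $2.011$ by Korolev and Popov [7], and $1.87$ by Korolev and Dorofeeva [8]; see [9] for the history. To our knowledge, $1.87$ is also the smallest constant known for (1). In the other direction, a single two-point summand shows that neither constant can be less than

$$c=\max_{r\ge0}\kappa(r)=0.540936\ldots,\qquad \kappa(r)=\frac1{1+r^2}-\Phi(-r),\tag{3}$$

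the classical largest distance between a standardized law and $\Phi$ [10].

In this paper we prove that (1) holds with $C=c$, which determines its best constant. The summands need not be identically distributed, symmetric or individually small, and $n$ is arbitrary. For the finer inequality (2) we obtain $C'=4/3$, but we do not determine the best constant there.

The main step shows that a worst-case sum obeys a peak constraint, although only its variance is constrained. Deriving bounded support from an optimality condition, and then applying a result for the peak-limited problem, is a technique from channel capacity theory [11]. We combine it with Bergström's device of removing one summand [12]. The direct estimates use covariance identities of Stein and zero-bias type [13], along with exponential tilting. For related work on the third-moment Berry–Esseen constant, whose exact value is a separate problem, see [14], [15], [16].

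Section II sets up the extremal problem, and Section III derives the peak constraint. Section IV contains the two direct estimates. These are assembled in Section V, and Section VI lists open questions.

## II. Problem Formulation

Write $\varphi=\Phi'$ and $y_\pm=\max(\pm y,0)$. A *system* is an $n$-tuple of independent centered random variables with $\sum_j\sigma_j^2\le1$. Given a system, a threshold $x\in\mathbb R$ and a level $M\ge0$, define

$$G=\mathsf P(S\le x),\qquad \rho=\mathbb E[S;S>x]=-\mathbb E[S;S\le x],$$

$$V_j=\mathbb E[X_j^2;|X_j|\le M],\qquad V=\sum_jV_j,\qquad v=1-V,$$

$$J=G-\Phi(x)-c\,(M+v).\tag{4}$$

When the total variance is $1$, we have $v=L(M)$. Since all the signs of the summands may be reversed, it suffices to prove that $J\le0$ always. The Cantelli and Cauchy–Schwarz inequalities give

$$G-\Phi(x)\le c,\qquad 0\le\rho\le\sqrt{G(1-G)}.\tag{5}$$

We use two published bounds, both valid for arbitrary independent centered summands of total variance $1$. The first is due to Shevtsova [15] and the second to Paditz [17]:

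$$\Delta\le0.3723\Big(\sum_j\mathbb E|X_j|^3+\tfrac12\sum_j\sigma_j^3\Big),\tag{6}$$

$$|G-\Phi(x)|\le\frac{31.935}{1+|x|^3}\sum_j\mathbb E|X_j|^3.\tag{7}$$

**Lemma 1.** *Fix $n$. If $J$ is positive somewhere, then it attains its maximum at a system whose summands have finite support.*

*Proof:* By (5), $J>0$ forces $M<1$. By Chebyshev's inequality, $x$ is bounded along a maximizing sequence. The set of systems is weakly compact, because bounded second moments make the first moments uniformly integrable. Both $G$ and $V$ are upper semicontinuous in the laws, $x$ and $M$ jointly. Hence a maximizer exists.

Now replace each law in turn by a finitely supported one with the same integrals of $y$, $y^2$, $y^2\mathbf 1_{|y|\le M}$ and $\mathsf P(S-X_j+y\le x)$. This is possible by the Carathéodory–Richter theorem, and it does not change $J$. ∎

## III. Worst-Case Summands Are Bounded

Throughout this section we fix a maximizer as in Lemma 1, and put

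$$\gamma=V-M/2,\qquad \zeta=x\varphi(x)/2\le0.121 .$$

### A. An Optimality Condition

Consider a nondegenerate summand $X_j$, and abbreviate $\sigma=\sigma_j$. Let $Y$ be the centered two-point variable supported on the smallest and largest atoms of $X_j$. Denote the absolute values of these atoms by $u\le w$. Then

$$s^2:=\mathbb EY^2=uw\ge\sigma^2 .$$

Let $\tilde V=\mathbb E[Y^2;|Y|\le M]$.

**Lemma 2.** *If the total variance is less than $1$, then $c\gamma\le\zeta$. If it equals $1$, then for every $t\ge1$ with $t^2(1-\sigma^2)\le1$,*

$$(s^2-\sigma^2)(c\gamma-\zeta)+c(t^2-1)(\gamma-V_j)\le c\tilde V+\mathbb E\,\Phi(t(x-Y))-\Phi(x).\tag{8}$$

*Proof:* Multiply the summands, $x$ and $M$ by a common factor $t$. The derivative of $J$ with respect to $t^2$ at $t=1$ is $c\gamma-\zeta$. This proves the first claim.

Suppose the total variance is $1$, and let $H(y)=\mathsf P(S-X_j+y\le x)$. For small $\epsilon>0$, replace the law of $X_j$ by $(1+\epsilon)\mathcal L(X_j)-\epsilon\mathcal L(Y)$, and rescale as above to restore the total variance. The derivative of $J$ in $\epsilon$ cannot be positive, so

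$$G-\mathbb EH(Y)+c(V_j-\tilde V)+(s^2-\sigma^2)(c\gamma-\zeta)\le0 .$$

Next, compare the maximizer with the system $(tX_i)_{i\ne j}$, completed by a zero summand, at threshold $t(x-y)$ and level $tM$. Using $t-1\le(t^2-1)/2$, we obtain

$$H(y)\le G+\Phi(t(x-y))-\Phi(x)+cV_j-c(t^2-1)(\gamma-V_j).$$

Averaging over $y=Y$ and combining the two inequalities gives (8). ∎

The next lemma controls the right side of (8). Put $\Gamma(z)=0.121$ for $z<0$, and $\Gamma(z)=\varphi(z)/(4z+4.4)$ for $z\ge0$.

**Lemma 3.** *Every centered $Y$ satisfies $\mathbb E\,\Phi(z-Y)\le\Phi(z)+\Gamma(z)\mathbb EY^2$. Moreover, for $0\le\sigma^2\le0.56$,*

$$\zeta_++(1+\sigma^2)\Gamma(x)\le0.155+0.061\sigma^2.\tag{9}$$

*Proof:* We bound $R=\Phi(z-y)-\Phi(z)+y\varphi(z)$ by $\Gamma(z)y^2$. For $z<0$, use $|\Phi''|\le0.242$. For $z\ge0$ and $y\le0$, concavity gives $R\le0$. For $z\ge0$ and $y>0$,

$$\frac R{\varphi(z)}=\int_0^y\big(1-e^{z\tau-\tau^2/2}\big)d\tau\le\int_0^y\min\Big(1,\frac{(\tau-z)_+}{2.2}\Big)d\tau\le\frac{y^2}{4(z+1.1)},$$

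where we used $1-e^{-a^2/2}\le a/2.2$ for $a\ge0$.

Inequality (9) is immediate for $x<0$. For $x\ge0$, it suffices by linearity to check $\sigma^2=0$ and $\sigma^2=0.56$. The maxima of its left side are then below $0.155$ and $0.178$, respectively. ∎

### B. The Resulting Peak Constraint

**Proposition 1.** *If the maximizer satisfies $v+1.1M<0.55$, then its total variance is $1$, and $|X_j|\le v+M$ for every $j$.*

*Proof:* The hypothesis gives $M<1/2$ and $\gamma>0.45+0.6M$. In particular $c\gamma>\zeta$, so the total variance is $1$. Suppose that some summand has $w>v+M$. Its variance satisfies

$$\sigma^2\le v+M^2<0.55-1.1M+M^2\le0.55-0.6M .$$

Put $b=\sqrt{1-\sigma^2}$.

Apply (8) with $t=1$ and with $t=1/b$. Bound the right sides using Lemma 3, together with $\Gamma(tx)\le\Gamma(x)$ and $\Phi(tx)-\Phi(x)\le(t^2-1)\zeta_+$. Adding the results with weights $\sigma^2$ and $b^2$ gives

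$$s^2(c\gamma-\zeta_+)\le c\tilde V+c\sigma^2V_j+(1+\sigma^2)\Gamma(x)s^2.\tag{10}$$

By (9), therefore,

$$\gamma\le\frac{\tilde V+\sigma^2V_j}{s^2}+0.287+0.113\sigma^2 .$$

We distinguish three cases.

*Case 1: $u>M$.* Here $\tilde V=0$ and $V_j\le M^2$. Hence $\gamma\le0.35+M^2$, a contradiction.

*Case 2: $u\le M$ and $w\ge1.2$.* Here $\tilde V/s^2=u/(u+w)$. Also $V_j\le uM$, because $y^2\mathbf 1_{|y|\le M}\le uM+(M-u)y$ for $y\ge-u$, and this applies to $X_j$ or to $-X_j$. Thus

$$\gamma\le\frac M{M+1.2}+(0.55-0.6M)\Big(\frac M{1.2}+0.113\Big)+0.287 .$$

The first term is at most $0.6M+0.023$, and the second is at most $0.139$. So $\gamma<0.45+0.6M$, again a contradiction.

*Case 3: $u\le M$ and $w<1.2$.* Now $\sigma^2\le\min(1.2M,\,0.55-1.1M+M^2)<0.326$, so $b>0.82$. Put $p=u/(u+w)$, $q=\sigma^2/s^2$, and

$$\delta=\mathbb E\,\Phi((x-Y)/b)-\Phi(x)+(s^2-\sigma^2)\zeta .$$

Multiply (8), with $t=1/b$, by $b^2/(cs^2)$. The coefficient of $\gamma$ becomes $b^2+q\sigma^2\le1$. Since $1-\gamma=v+M/2\ge0$, we get

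$$v+M/2\ge b^2(1-p)+q(\sigma^2-V_j)-\frac{b^2\delta}{cs^2}.\tag{11}$$

To bound $\delta$, let $h(\tau)=\Phi(x/\sqrt\tau)$, so that $h'(1)=-\zeta$ and $|h''(\tau)|\le0.1377/\tau^2$. Taylor's formula, with $-0.399\le\Phi'''\le0.179$, gives

$$\mathbb E\,\Phi((x-Y)/b)\le h(b^2)+s^2h'(b^2)+\frac{s^2w\,(0.399-0.22p)}{6b^3}.$$

The terms of $\delta$ involving $h$ combine to

$$h(b^2)+s^2h'(b^2)-h(1)-(s^2-\sigma^2)h'(1)=-\int_{b^2}^1(1-\tau+s^2-\sigma^2)h''(\tau)\,d\tau .$$

Since $\sigma^2+b^2\log b^2\le0.6\sigma^4$ for $\sigma^2\le1/3$, this is at most

$$0.1377\,\sigma^2(s^2-0.4\sigma^2)/b^2\le0.1377\cdot0.6\,s^4/b^2 .$$

As $s^2\le Mw$, it follows that

$$\frac{b^2\delta}{cs^2}\le\frac w{0.82}\,(0.123-0.067p)+0.153Mw .$$

After this substitution, the right side of (11) decreases in $p$. We may therefore replace $p$ by its upper bound $M/(M+w)$. We next claim that

$$\frac{b^2w}{w+M}+q(\sigma^2-V_j)\ge\frac{(1-M^2)w}{w+M}-0.0232\,w^2 .$$

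This is clear if $\sigma^2\le M^2$. Otherwise, put $m=M/w$ and $y=\sigma^2/(Mw)-m$. Then $V_j\le M^2$ and $q\ge m+y$, so the shortfall relative to $(1-M^2)w/(w+M)$ is at most

$$w^2my\Big(\frac1{1+m}-m-y\Big)\le\frac{w^2}4\,m(1-1.6m)_+^2\le0.0232\,w^2 .$$

We have thus shown that

$$v+M/2\ge\Xi(M,w):=\frac{(1+0.081M-M^2)\,w}{w+M}-0.15w-0.153Mw-0.0232w^2 .$$

The function $\Xi$ is concave in $w$. For $w=0.5$ and $w=1.2$, differentiation shows that $\Xi(M,w)+0.6M$ decreases on $0\le M\le1/2$. Its values at $M=1/2$ exceed $0.576$ and $0.552$, respectively. Hence, for $0.5\le w\le1.2$,

$$\Xi>0.55-0.6M>v+M/2 .$$

For $M<w\le0.5$, we compare $\Xi$ with $w-M/2$. At $w=0.5$ the previous bound suffices, and at $w=M$ the difference is $0.5-0.6095M-0.6762M^2>0$. Hence $\Xi\ge w-M/2>v+M/2$. Both conclusions are contradictions. ∎

## IV. Two Direct Estimates

It remains to treat the range excluded from Proposition 1, and the case of bounded summands. Optimality is not needed for either.

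### A. A Large Right-Hand Side

**Lemma 4.** *Let $M,\theta>0$ and $\beta=1-e^{-\theta M}$. Every system satisfies*

$$\mathbb E\big[(\beta V/M-S)\,e^{\theta(S-x)};\,S\le x\big]\le(1+\beta)\rho.\tag{12}$$

*Consequently $\mathbb E[S(S-x);S\le x]\ge VG-M\rho$.*

*Proof:* Equality holds in (12) at $\theta=0$, so the second claim follows by differentiating there. For the first, let $X$ be a summand, and put

$$\alpha=(\beta/M)\,\mathbb E[X^2;|X|\le M],\qquad K=\mathbb E[X;X>t],\qquad \omega=e^{\theta(X-t)}\mathbf 1_{X\le t}.$$

We show that $\mathbb E(\alpha-X)\omega\le(1+\beta)K$ for every real $t$. Taking $t=x-(S-X)$ and summing over the summands then gives (12).

*The case $t\le0$.* Let $P=\mathsf P(X\le t)$ and $\tau=\min(|t|,M)$. On $\{X>t\}$, we have $X^2\mathbf 1_{|X|\le M}\le M\tau+(M-\tau)X$. On $\{X\le t\}$, we have $X^2\mathbf 1_{|X|\le M}\le|X|(\tau+D)$, where $D=\min(|X|,M)-\tau$. Since $0\le D\le\min(M,t-X)$, concavity gives $\beta D/M\le1-\omega$ there. Hence

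$$\alpha\le\beta\tau(1-P)+\beta K+\mathbb E[|X|(1-\omega);X\le t].$$

Multiply by $\mathbb E\omega\le P$ and use $\tau P\le K$. This yields

$$\alpha\,\mathbb E\omega\le\beta K+\mathbb E[|X|(1-\omega);X\le t],$$

which is the claim.

*The case $t>0$.* Let $\xi=\min(X,t)$ and $b=\mathbb E[X^2;-M\le X\le\min(t,M)]/M$. Then $b\le M$ and $\alpha\le\beta b+\beta K$. Define the functions of $\theta$

$$m=\mathbb Ee^{\theta\xi},\qquad a=\mathbb EXe^{\theta\xi}\ge0 .$$

Since $\mathbb E(\alpha-X)\omega\le(1+\beta)K+e^{-\theta t}(\beta bm-a)$, it suffices to prove that $\mu:=a/m\ge\beta b$.

The function

$$p(y)=y\min(y,t)\mathbf 1_{y\ge-M}+(M-b)y-Mb$$

is nonpositive for $y\le0$ and nondecreasing for $y\ge0$, and $\mathbb Ep(X)\ge0$. Its sign changes at most once, so $\mathbb Ep(X)e^{\theta\xi}\ge0$. This gives $a'\ge Mbm-(M-b)a$. Together with $m'\le a$, it yields

$$\mu'\ge(M+\mu)(b-\mu),\qquad\mu(0)=0 .$$

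Thus $\mu'\ge M(b-\mu)$ whenever $\mu\le b$, and so $\mu\ge b(1-e^{-\theta M})$. ∎

**Proposition 2.** *If $v+1.1M\ge0.55$, then $J\le0$.*

*Proof:* Suppose that $J>0$, and put $Q=V-M$. By (5) and the hypothesis,

$$0<Q\le\min(0.45+0.1M,\;1-M)\le1/2 .$$

In particular $0<M<1$, and $G-\Phi(x)>c(1-Q)\ge c/2$. Define

$$r=\rho/G,\qquad d=r+x=\mathbb E[x-S\mid S\le x]\ge0,\qquad N=V-Mr,\qquad G_0=\frac1{1+r^2}.$$

*Step 1: a sharpened Cantelli bound.* Lemma 4 and the Cauchy–Schwarz inequality give

$$\mathbb E[S^2;S\le x]\ge G\big(r^2+(N-rd)_+\big).$$

Inserting this into $\rho^2\le(1-G)(1-\mathbb E[S^2;S\le x])$, we find

$$G\le G_0\big(1-G(1-G)(N-rd)_+\big).$$

It follows that $\kappa(r)>c/2$. The function $\kappa$ decreases on $[1,\infty)$ and $\kappa(1.34)<0.268$, so $r<1.34$. Hence $G>\Phi(-1.34)+c/2>0.36$. Also $x<0.62$, because $G\le1$.

Since $0.36<G\le G_0$, we have $G_0G(1-G)\ge g$, where

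$$g=g(r)=\min\Big(\frac{r^2}{(1+r^2)^3},\ \frac{0.23}{1+r^2}\Big)\le\frac4{27}.$$

Writing $P(d)=c-G_0+\Phi(d-r)-grd$, the assumption $J>0$ therefore implies

$$P(d)<cQ-gN.\tag{13}$$

*Step 2: an upper bound on $N$.* Since $V>0$, we have $(r,d)\ne(0,0)$. By continuity, there is then a $k>0$ such that

$$k=(1+\beta)r+0.3d,\qquad\beta=1-e^{-M/k}.$$

Apply (12) with $\theta=1/k$. If $\beta V/M-x>k$, the inequality $(1+s)e^{-s}\ge1-0.3s$, valid for $s\ge0$, would give $k-0.3d<(1+\beta)r$. Hence $\beta V/M-x\le k$, which rearranges to $N\le1.3\,dM/\beta$.

Put $y=M/k$ and $q=1+1.1y-y/\beta$, an increasing function of $y$. For $y\le1$, the bound $y/\beta\le1+y/2+y^2/12$ gives $q\ge0.516y\ge0.516(\beta+\beta^2/2)$. For $y\ge1$ we have $q\ge0.516$. In both cases $(1+\beta)(1-q)\le1.08$, so

$$M/\beta-1.1M-0.3d=(1+\beta)r-kq\le1.08\,r .$$

Therefore

$$N\le d\,(1.404r+0.39d+1.43M).\tag{14}$$

*Step 3: three functions of one variable.* For $0\le r\le1.2$, let $d_0=0.8-0.65r$, and define

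$$\begin{aligned}f_1&=P(d_0)-0.45(c-g),\\ f_2&=P(d_0)-c/2+g\,(1-r/2),\\ f_3&=P(d_0)-(c-g)\,d_0\,(1.404r+0.39d_0+1.43)+c(1-r).\end{aligned}$$

We claim that all three are positive. Their values on a grid appear in Table I.

**Table I.** Values of $10^4f_i(r)$, to within $2$.

| $r$ | 0 | .1 | .2 | .3 | .4 | .5 | .6 | .7 | .8 | .9 | 1 | 1.1 | 1.2 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $f_1$ | 857 | 484 | 280 | 186 | 151 | 147 | 161 | 186 | 210 | 243 | 297 | 372 | 468 |
| $f_2$ | 586 | 262 | 170 | 193 | 239 | 261 | 248 | 211 | 150 | 100 | 84 | 101 | 151 |
| $f_3$ | 1162 | 492 | 204 | 141 | 156 | 165 | 147 | 124 | 108 | 175 | 365 | 680 | 1118 |

To pass between grid points, write

$$f_i=-G_0+\Phi(0.8-1.65r)+gA_i+B_i,$$

where $A_i$ and $B_i$ are polynomials of degree at most two. The second derivative of the first two terms together is at most $2.66$. Both branches of $g$ satisfy $0\le g\le0.23$, $|g'|\le0.35$ and $g''\le2$. Also $A_i\ge0$ and $|A_i'|\le1.3$.

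- For $i=1,2$, we have $A_i\le1$, $A_i''=1.3$ and $B_i''=0$. So $f_i$ is the minimum of two functions with second derivatives at most $6$.
- For $i=3$, we have $A_3\le1.4$, $A_3''<0$ and $B_3''\le0.81$. The corresponding bound is $8$.

The functions therefore lie at most $0.0075$, $0.0075$ and $0.01$ below their linear interpolants. This proves the claim.

*Step 4: the contradiction.* The right side of (13) equals $(c-g)Q-gM(1-r)$. It is linear in $(M,Q)$, so it is largest at $(0,0.45)$ or at $(0.5,0.5)$. Thus

$$cQ-gN\le\max\{0.45(c-g),\ c/2-g(1-r/2)\}.\tag{15}$$

Moreover, $P$ increases on $[0,r+0.62]$, since there $P'\ge\varphi(1.34)-0.115>0$.

- If $r>1.2$, then $P(d)\ge c-\kappa(1.2)>0.246$. Since $g>0.082$, the right side of (15) is below $0.244$. This contradicts (13).
- If $r\le1.2$ and $d\ge d_0$, then (13) and (15) contradict $f_1,f_2>0$.

There remains the case $r\le1.2$ and $d\le d_0$. Since $Q=N-M(1-r)$, inequalities (13) and (14) give

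$$T(d):=P(d)-(c-g)\,d\,(1.404r+0.39d+1.43M)+cM(1-r)<0 .$$

The function $T$ is concave, because $T''\le0.242-0.78(c-g)<0$. At the left endpoint,

$$T(0)=c-\kappa(r)+cM(1-r)\ge0,$$

where for $r>1$ we use $c-\kappa(r)>0.19$. At $d_0$, the coefficient of $M$ is $1.43gd_0-c(0.144+0.0705r)$, which is negative because $g\le0.26r$. Hence $T(d_0)\ge f_3>0$. Concavity now gives $T(d)\ge0$, the final contradiction. ∎

### B. Bounded Summands

For $|X_j|\le M$, inequality (6) gives $\Delta\le0.5585M$, which is slightly too weak. It does show that the summands of a counterexample must, on average, be close to fair signs of size $M$. We use this to obtain two inequalities.

**Lemma 5.** *Suppose the total variance is $1$, $|X_j|\le M$ for all $j$, and $G-\Phi(x)>cM$. With $z=x+M$ and $u=\theta M$,*

$$G\le\int_0^\infty\big[\rho(1+u)e^{-u}+0.109M\theta^2\big]e^{\theta z-\theta^2/2}\,d\theta,\tag{16}$$

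$$1-G\ge\rho\int_0^\infty\big[(1+u)e^{-u}-u^2/8-0.035M\theta^3\big]e^{-\theta z-\theta^2/2}\,d\theta.\tag{17}$$

*Proof:* Put $a_j=M\sigma_j^2-\mathbb E|X_j|^3$ and $b_j=\sigma_j^2(M-\sigma_j)$. Both are nonnegative, and (6) gives

$$\sum_j(2a_j+b_j)<(3-2c/0.3723)M<0.0942M.\tag{18}$$

Fix $X=X_j$ and $W=S-X_j$. Let $y\le y'$ be the ordered values of $X$ and an independent copy of it, and put $h=y'-y$ and $\delta=y+y'$. Let $I$ be the indicator of the event $W+y\le x<W+y'$. Then

$$\tfrac12\mathbb Eh^2=\sigma_j^2,\qquad \tfrac12\mathbb EhI=\mathbb E[X_j;S>x].$$

The latter quantities add up to $\rho$.

*A skewness estimate.* We first show that

$$\tfrac12\mathbb Eh^2\delta_-\le1.28\,(2a_j+b_j).\tag{19}$$

By homogeneity, take $M=1$ and write $\sigma=\sigma_j$. Pointwise, $h^2\delta_-\le y_-^2(1+y')(1-y'^2)$. Thus the left side of (19) is at most $\mathbb EX_-^2\cdot\mathbb E(1+X)(1-X^2)$.

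The first factor is at most $\sigma^2/(1+\sigma^2)$, because $X_-\le|X-\sigma^2|/(1+\sigma^2)$. The second is at most $1.06(1-\sigma^2)+4.7a_j$, because

$$(1+t)(1-t^2)\le1.06(1-t^2)+4.7t^2(1-|t|)\qquad(|t|\le1).$$

Since $(1+\sigma)/(1+\sigma^2)\le1.2072$, inequality (19) follows.

*Proof of (16).* Let $F(t)=\min(1,e^{\theta(t-x)})$ and $f(t)=\theta e^{\theta(t-x)}\mathbf 1_{t\le x}$. As $\mathbb EX=0$,

$$\sigma_j^2\,\mathbb Ef(S)-\mathbb EX_jF(S)=\tfrac12\mathbb EhD,$$

where

$$D=y'f(W+y)-yf(W+y')-F(W+y')+F(W+y).$$

If $W+y>x$, then $D=0$. If $I=1$, then $D\le u$. If $W+y'\le x$, then with $s=\theta h/2\le u$,

$$D=e^{\theta(W+y'-x)}\Big[\theta he^{-s}\Big(\cosh s-\frac{\sinh s}s\Big)-\frac{\theta\delta}2(1-e^{-2s})\Big].$$

Since $\cosh s-(\sinh s)/s\le(s^2/3)\cosh s$, this is at most

$$\theta h\big[u^2(1+e^{-2u})/6+\theta\delta_-/2\big].$$

Summing over $j$ and using (18) and (19), we obtain

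$$\mathbb E[(\theta-S)e^{\theta(S-x)};S\le x]\le\rho(1+u)+M\theta^2\Big[0.061+\frac u6(1+e^{-2u})\Big].$$

The last bracket is at most $0.109e^u$, since $(0.061+u/6)e^{-u}\le0.0885$ and $ue^{-3u}/6\le0.0205$. Multiply by $e^{\theta x-\theta^2/2}$ and integrate. The identity $\int_0^\infty(\theta-S)e^{\theta S-\theta^2/2}d\theta=1$ gives (16).

*Proof of (17).* Let $m(\theta)=\mathbb Ee^{-\theta S}$ and $m_j(\theta)=\mathbb Ee^{-\theta X_j}\le\cosh u$. Under the measure $\mathsf P_\theta$ with density $e^{-\theta S}/m$, the summands remain independent. Therefore

$$-\frac d{d\theta}\mathsf P_\theta(S>x)=\sum_j\operatorname{Cov}_\theta(X_j,\mathbf 1_{S>x})=\sum_j\frac{\mathbb E\,hIe^{-\theta(W+y+y')}}{2\,m\,m_j}\ge\frac{\rho\,e^{-\theta z}}{m\cosh u}.$$

Integrating gives $1-G\ge\rho\int_0^\infty e^{-\theta z}(m\cosh u)^{-1}d\theta$.

Put $p=\sigma_j^2/M^2$. Bennett's lemma [18] states that $m_j\le(pe^u+e^{-pu})/(1+p)$. Let $\psi(u)$ be the logarithm of this bound. Then $\psi''(0)=p$ and $\psi'''\le(1-p)\psi''$, whence

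$$\psi''\le pe^{(1-p)u}\le p\big((1-p)e^u+p\big).$$

Integrate twice and sum over $j$. By (18), $\sum_j\sigma_j^2(M-\sigma_j^2/M)\le2\sum_jb_j\le0.19M$, so

$$\log m\le\theta^2/2+0.19M^{-2}(e^u-1-u-u^2/2).$$

Now (17) follows from the elementary inequalities

$$e^u-1-u-u^2/2\le0.18u^3\cosh u,$$

$$(1+u)e^{-u}-1/\cosh u=e^{-u}(u-\tanh u)\le u^2/8 .$$

This completes the proof. ∎

**Proposition 3.** *If the total variance is $1$ and $|X_j|\le M\le1/2$ for all $j$, then $G-\Phi(x)\le cM$.*

*Proof:* Suppose not. By (7), $|x|<3.9$. Since $cM<1-\Phi(x)$, it follows that $z=x+M$ lies in $(-3.9,3.91)$.

Define the measures $\mu_z(d\theta)=\Phi(z)e^{-\theta z-\theta^2/2}d\theta$ on $(0,\infty)$, with moments $k_i(z)=\int\theta^i\,d\mu_z$. Their mass obeys the standard bound

$$k_0(z)=k_0(-z)=\Phi(z)\Phi(-z)/\varphi(z)\le\sqrt{2\pi}/4 .$$

Integration by parts gives $k_1=\Phi-zk_0$, $k_2=k_0-zk_1$ and $k_3=2k_1-zk_2$. In particular,

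$$k_1(z)+k_1(-z)=1,\qquad k_2(-z)=z+k_2(z).$$

The normalized measures decrease stochastically in $z$, so each ratio $k_i/k_0$ is decreasing. This gives $k_3(z)\le1$ for $z\ge0$, and the bounds in Table II.

**Table II.** Upper bounds on $k_2$.

| $z\ge$ | $-0.4$ | $0$ | $0.25$ | $0.4$ | $1$ |
|---|---|---|---|---|---|
| $k_2(z)\le$ | $0.87$ | $0.627$ | $0.515$ | $0.46$ | $0.30$ |

Insert (16) and (17) into the identity $G-\Phi(z)=\Phi(-z)G-\Phi(z)(1-G)$. This produces the integral $\int(1+u)e^{-u}\,d(\mu_{-z}-\mu_z)$. For $z\ge0$, it is nonpositive because $(1+u)e^{-u}$ decreases. For $z<0$, it is at most

$$\tfrac12M^2\big(k_2(z)-k_2(-z)\big)=\tfrac12M^2|z|,$$

because $(1+u)e^{-u}+u^2/2$ increases. As $M\le1/2$, we obtain

$$\frac{G-\Phi(x)}M\le\frac{\Phi(z)-\Phi(z-M)}M+\rho\Big[\frac{z_-}4+\frac{k_2(z)}{16}+0.035k_3(z)\Big]+0.109\,k_2(-z).\tag{20}$$

We show that the right side is less than $0.54$, using $\rho\le1/2$.

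*Case 1: $0\le z\le0.4$.* The three terms are at most $0.399$, $0.038$ and $0.095$. Their sum is $0.532$.

*Case 2: $0.4\le z\le3.91$.* By the midpoint rule and $\varphi''\le0.179$, the first term is at most $\varphi(z-1/4)+0.002$. The total is at most

$$\varphi(z-1/4)+0.109z+0.085\le0.527 .$$

*Case 3: $z=-a$ with $0\le a\le1$.* The first term is at most $\varphi(a)$. We have $k_1(z)=\Phi(-a)+ak_0\le0.5+0.29a$, and hence $k_3(z)\le1+1.21a+a^2$. The total is at most

$$\big[\varphi(a)+0.178a+0.018a^2\big]+0.018+0.141\,k_2(a).$$

The bracket is at most $0.433$ on $[0,0.25]$ and at most $0.447$ on $[0.25,1]$. By Table II, the total is below $0.54$ on both intervals.

*Case 4: $z=-a$ with $1\le a\le3.9$.* Here $k_3(z)\le2+0.3a+a^2$, so the total is at most

$$\varphi(a)+0.033+\rho\,(0.089+0.323a+0.035a^2).$$

Use $\rho\le1/2$ on $[1,2]$. On $[2,3.9]$, use $\rho\le\sqrt G\le1/a$. Both resulting functions are convex, and their endpoint values are below $0.525$.

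In every case (20) gives $G-\Phi(x)<cM$, a contradiction. ∎

## V. The Constants

### A. The Sharp Lindeberg Bound

**Theorem 1.** *Let $X_1,\dots,X_n$ be independent and centered, with total variance $1$. For every $M>0$,*

$$\Delta\le c\,(M+L(M)).$$

*No smaller constant has this property.*

*Proof:* Suppose that $J$ is positive somewhere, and take a maximizer as in Lemma 1. By Proposition 2, $v+1.1M<0.55$. By Proposition 1, the total variance is $1$ and all summands are bounded by $M'=v+M$.

Replacing the level $M$ by $M'$ makes $v=0$ and leaves $J$ unchanged. If $M'\ge1/2$, this contradicts Proposition 2. Otherwise it contradicts Proposition 3. Hence $J\le0$ always.

For sharpness, let $r=0.2131\ldots$ attain the maximum in (3). Take one summand equal to $-r$ with probability $1/(1+r^2)$, and to $1/r$ otherwise. Then $\Delta=c$, while $M+L(M)\to1$ as $M\to0$. ∎

### B. The Katz–Petrov–Osipov Inequality

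The argument of Section III also applies to (2).

**Theorem 2.** *Inequality (2) holds with $C'=4/3$. It fails for every $C'<0.5685$.*

*Proof:* The lower bound comes from the two-point variable above with $r=0.32$.

For the upper bound, let $\lambda=4/3$ and $e(y)=y^2(1-|y|)_+$, and put $\Lambda=1-\sum_j\mathbb Ee(X_j)$. When the total variance is $1$, this is the sum in (2). Suppose that $G-\Phi(x)-\lambda\Lambda$ is positive somewhere. As in Lemma 1, it has a finitely supported maximizer, at which $\Lambda<c/\lambda<0.406$. Redefine

$$\gamma=\sum_j\gamma_j,\qquad\gamma_j=\mathbb E\big[X_j^2-\tfrac32|X_j|^3;\,|X_j|\le1\big]\le0.066 .$$

Then $\gamma\ge1-\tfrac32\Lambda>0.391$. For $t\ge1$,

$$e(ty)-e(y)\ge(t^2-1)\big[y^2-\tfrac32|y|^3-(t-1)|y|^3\big]\mathbf 1_{|y|\le1}.$$

The proof of Lemma 2 therefore carries over. It shows that the total variance is $1$, and it gives (8) with $c$, $\tilde V$ and $V_j$ replaced by $\lambda$, $\mathbb Ee(Y)$ and $\gamma_j+(t-1)\Lambda'$, where

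$$\Lambda'=\sum_{i\ne j}\mathbb E[|X_i|^3;|X_i|\le1].$$

Since $e\le4/27$, we have $\sigma^2+\Lambda'\le\Lambda+4/27<0.555$. For $t=(1-\sigma^2)^{-1/2}$, this gives

$$(t-1)\Lambda'\le0.9\sigma^2(0.555-\sigma^2)<0.07 .$$

If $w>2.38$, then $\mathbb Ee(Y)/s^2\le1/(4w)<0.106$. Now (9) and (10) yield

$$\gamma\le0.106+0.066+0.07+0.142<0.391,$$

a contradiction.

All summands are thus bounded by $2.38$, so $\sum_j\mathbb E|X_j|^3\le2.38\Lambda$. By (6), $\Delta\le0.5585\cdot2.38\,\Lambda<\lambda\Lambda$, which contradicts the choice of the maximizer. ∎

## VI. Conclusions

The best constant in the quantitative Lindeberg bound (1) is $c=0.540936\ldots$. Thus the constant forced by a single two-point variable already suffices for every sum of independent variables.

Two questions remain open. The best constant in (2) lies between $0.5685$ and $4/3$, so it is strictly larger than $c$. Is it also determined by a single two-point summand? Second, the coefficient of $L(M)$ in Theorem 1 cannot be reduced, but fair signs show only that the coefficient of $M$ must be at least $1/\sqrt{2\pi}$. Does $\Delta\le M/\sqrt{2\pi}+cL(M)$ always hold?
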